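# Fountain Codes with Zero Overhead and Linear Complexity for Packets of Polylogarithmic Length

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper is concerned with fountain codes over the packet erasure channel. An ideal fountain code produces each output packet with a constant number of packet operations, and recovers $k$ input packets from any $k$ output packets in time proportional to the size of the file. We show that such codes exist, up to a failure probability of $2^{-\lambda}$, for $\log k\le\lambda\le k^{1/100}$ and packets of length at least a fixed power of $\lambda$. In particular, packets of $(\log k)^{O(1)}$ bits suffice for a failure probability below any inverse polynomial in $k$. The running time includes all the work on the decoding matrix, and the data is only XORed and copied. A packet length of $\Omega(\lambda)$ bits is necessary, so the requirement is optimal up to the exponent.

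The code is decoded by inactivation. It is designed so that the system of equations for the inactive symbols is a polynomial interpolation problem, whatever the erasure pattern. This system is then solved without Gaussian elimination on it.

## 1 Introduction

The digital fountain was proposed by Byers, Luby, Mitzenmacher and Rege [1] as an ideal for distributing a file to many receivers. The transmitter turns $k$ input packets into an endless stream. Each receiver rebuilds the file from whichever $k$ packets it collects, and neither side spends much more time than it takes to copy the data.

Reed–Solomon codes need no overhead, but their fast algorithms spend at least a logarithmic number of field operations per symbol [2]. Linear random fountain codes need almost no overhead, but they are dense. LT codes [3] have overhead $O(\sqrt k\log^2k)$ and a decoding cost of $O(\log k)$ packet operations per input packet. Raptor codes [4] have overhead $\epsilon k$ and cost $O(\log(1/\epsilon))$. Linear-time codes for worst-case erasures [5, 6] and codes with a hierarchy of blocks [7] also have an overhead proportional to $k$. The ensembles of [8] have a cost that stays bounded as the gap to capacity shrinks, but they are fixed-rate codes with a positive gap. Windowed codes [9] bring the overhead down to a constant at a total cost of about $k^{3/2}$.

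In practice the overhead is removed by maximum likelihood (ML) decoding, implemented as inactivation decoding [10]. Most symbols are resolved iteratively, and a dense system is solved for the remaining, inactive ones. The thesis of Lázaro [11] and the related papers [12, 13] analyze the number of inactivations and the probability of decoding failure. Their design examples show a tradeoff: a lower failure probability is paid for with more inactivations. The concatenated scheme that closes [11] comes very near to an ideal fountain, but it is only practical for small $k$. We know of no published fountain code that provably combines constant overhead with linear decoding time.

We show that, asymptotically, there is no tradeoff. Zero overhead and linear complexity can be had together, already for packets of polylogarithmic length. The short packets are the main difficulty. The work spent on the decoding matrix does not depend on the packet length, so it can be neglected when packets are long enough. For short packets it must be nearly linear in $k$. This excludes ordinary elimination even on a system with $\sqrt k$ inactive symbols.

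Our scheme has three ingredients.

1. Most of the file is split into blocks of polylogarithmic size. Each block has a local fountain code with constant cost and small relative overhead.
2. The rest of the file forms a vector of polynomials, which is permanently inactivated. Every output packet of a block includes a sparse contribution from the value of this vector at *one point attached to that block*. The surplus equations of a block therefore concern a single evaluation, however the local decoder has mixed them. Together they form an interpolation problem with exactly as many equations as unknowns.
3. The interpolation problem covers only a small fraction of the file. With rectangular matrix multiplication, solving it costs no more than reading the file.

Several components come from earlier work. Permanent inactivation is due to Shokrollahi and Luby [10]. Coding with shifts and XORs comes from zigzag decoding [14, 15], and was applied to fountain codes by Nozaki [16]. Codes have been built from superconcentrators with random coefficients, for example in [17]. Hashing after a linear-time code follows [18, 19], and the divide-and-conquer treatment of vector interpolation follows [20, 21]. The contribution of this paper is the code structure that makes the inactive system an interpolation problem, and the resulting theorem.

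Section 2 fixes the model and states the result. Section 3 constructs the local code. The concatenated scheme and its failure probability are presented in Section 4, and Section 5 solves the inactive system. Section 6 completes the proof and discusses some consequences. Conclusions follow in Section 7, and two short proofs are deferred to the Appendix.

## 2 Background

In this section we describe the channel and the complexity measure, state the main theorem, and collect the known results used in its proof.

### 2.1 Fountain Codes over the Packet Erasure Channel

A packet is an array of $L$ words of $w$ bits. The channel either delivers a packet intact or erases it.

A fountain code for $k$ input packets is specified by a random precode $\pi$ and a sequence of independent and identically distributed descriptions $\xi_1,\xi_2,\dots$, independent of $\pi$. The $i$-th output packet is a function of $\pi$, $\xi_i$ and the input. As in [3, 4], this randomness is known at both ends, and the set of delivered packets does not depend on it.

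We write $\mathsf P_{\mathsf F}(\delta)$ for the probability that a receiver holding $k+\delta$ output packets cannot recover every possible input. No code can work with $\delta<0$. At $\delta=0$, the packet length limits the reliability.

**Proposition 1.** *For $k\ge2$, every fountain code with packets of $\ell$ bits, linear or not, has $\mathsf P_{\mathsf F}(0)\ge2^{-2\ell-1}$.*

*Proof.* See Appendix A.1. ∎

### 2.2 Complexity Considerations

We use a random access machine whose registers can hold an address or a word. Time is the total number of instructions. It includes the XORs and copies of data words, and also the *preparation*, by which we mean all computation that depends only on the precode and the descriptions.

Our codes act identically on each of the $w$ bit positions of a word, so we describe them for $w=1$. For $w=1$ the bounds count bit operations on the data. When $w$ is the register width, time $O(kL)$ is proportional to the time needed to read the file.

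**Theorem 1.** *There are absolute constants $c$ and $k_0$ with the following property. Let*
$$k\ge k_0,\qquad \log k\le\lambda\le k^{1/100},\qquad L\ge\lambda^{c}.$$
*Then there is a binary linear fountain code for $k$ input packets of $L$ words such that:*

*(a) precoding takes time $O(kL)$, after which each output packet takes time $O(L)$;*

*(b) given $k$ output packets, the decoder runs in time $O(kL)$ and either returns the input or declares a failure;*

*(c) for this decoder, $\mathsf P_{\mathsf F}(0)\le2^{-\lambda}$.*

*The time bounds hold in the worst case with absolute constants, and data words are only XORed and copied.*

Taking $\lambda=\log^2k$ gives polylogarithmic packets and failure probability at most $k^{-\log k}$. By Proposition 1, property (c) alone requires packets of at least $(\lambda-1)/2$ bits.

### 2.3 Notation

Logarithms are to base 2. The construction depends on a large integer $\tau$, and we put
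$$t=\tau^5,\qquad n=t^3,\qquad D=n^5,\qquad Q=nD=\tau^{90},\qquad \mathbb F=\mathbb F_{2^\tau}.$$
A *cell* is a row vector of $\Lambda$ elements of $\mathbb F$. Until Section 6, a packet consists of $Q$ cells, so that
$$L=Q\tau\Lambda=\tau^{91}\Lambda .$$
A *cell operation* is an XOR or a copy of a cell. Matrices over $\mathbb F_2$ or $\mathbb F$ act on columns of cells. An operation in $\mathbb F$ takes time $O(\tau^2)$. Multiplying a data element by a known scalar only requires XORs and copies of its bits.

### 2.4 Known Results

Besides the Chernoff bound and the Schwartz–Zippel lemma, we use the following facts.

**(K1) Linear-time codes** [22]. There are an integer $c_0$ and a constant $\delta_0\in(0,1]$ such that, for all large $d$, one can construct in polynomial time a binary $c_0d\times d$ matrix $\mathbf G$ with these properties. For every $v\ne0$, the vector $\mathbf Gv$ has weight at least $\delta_0d$. Multiplication by $\mathbf G$ takes $O(d)$ XORs. Reversing the circuit shows that multiplication by $\mathbf G^T$ also takes $O(d)$ XORs.

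**(K2) Superconcentrators** [23, 24]. For every $N$ one can construct in polynomial time a simple directed acyclic graph with $O(N)$ vertices and edges, $N$ sources and $N$ sinks. In this graph, any $j$ sources are joined to any $j$ sinks by $j$ vertex-disjoint paths.

**(K3) Isolation lemma** [25]. Give $E$ elements independent uniform weights in $\{1,\dots,W\}$. A fixed nonempty family of subsets has a unique member of minimum total weight with probability at least $1-E/W$.

**(K4) Rectangular matrix multiplication** [26, 27]. For every $\eta>0$ there are integers $s\ge2$ and $r\ge1$, and a bilinear algorithm over $\mathbb F_2$, that multiplies an $s\times s$ matrix by an $s\times s^r$ matrix using at most $s^{r+1+\eta}$ products.

**(K5) Polynomial arithmetic** [28, Chapters 8–10]. Multiplication of polynomials of degree at most $d$, evaluation at $d$ points and interpolation from $d$ points take $O(d\log^3d)$ field operations. The algorithms for evaluation and interpolation are linear in the data, with coefficients that depend only on the points.

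## 3 The Local Code

In this section we construct the code used inside each block. Section 3.1 introduces a sparse random map that is used twice in the paper. Section 3.2 presents a code of constant cost that succeeds with moderate probability, and Section 3.3 makes its failure probability exponentially small.

### 3.1 Sparse Hash Matrices

**Definition 1 (Hash matrix).** An $M\times d$ hash matrix is a product $\mathbf H=\mathbf S\mathbf G$. Here $\mathbf G$ is given by (K1), and the $c_0d$ columns of $\mathbf S$ are independent, uniformly chosen unit vectors of length $M$.

Adding $\mathbf Hv$ to a stored vector takes $O(d)$ XORs, and so does computing $\mathbf H^Tz$. We put $c_1=2^{\lceil16/\delta_0\rceil}$.

**Lemma 1.** *Let $d$ be large, let $f$ be a positive integer, and let $m\le2^d$ and $M\ge c_1fd$. Fix a subspace $\mathcal V\subseteq(\mathbb F_2^d)^m$ of dimension at most $fd$. For independent $M\times d$ hash matrices $\mathbf H_1,\dots,\mathbf H_m$, the map*
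$$(v_1,\dots,v_m)\mapsto\sum_i\mathbf H_iv_i$$
*is injective on $\mathcal V$ with probability at least $1-2^{-d}$.*

*Proof.* See Appendix A.2. ∎

### 3.2 The Delay Code

Put $D_0=D-D/t$. We regard a sequence of cells as a polynomial in $x$, so that multiplication by $x^d$ is a shift.

**Definition 2 (Delay code).** Take a superconcentrator with $4n$ sources and $4n$ sinks, and delete all but $n$ of the sources. Give each edge $e$ an independent uniform delay $d_e\in\{1,\dots,n^3\}$. The input consists of $n$ polynomials of degree less than $D_0$, placed at the remaining sources. Every other vertex $v$ receives the polynomial
$$u_v=\sum_{e=(v',v)}x^{d_e}u_{v'} .\tag{1}$$
To generate an output, choose three distinct sinks $v_1,v_2,v_3$ uniformly and three new independent delays $d_1,d_2,d_3$, and form
$$x^{d_1}u_{v_1}+x^{d_2}u_{v_2}+x^{d_3}u_{v_3}.\tag{2}$$

Every path has $O(n)$ edges. Hence all these polynomials have degree less than $D_0+O(n^4)\le D$, and an output consists of $D$ cells. Evaluating (1) at all vertices takes $O(nD)$ cell operations, and each output takes $O(D)$.

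Suppose that $n$ outputs have been received. The unknowns are the $D$ coefficients of every $u_v$. The equations are (1) and the $n$ instances of (2), read coefficient by coefficient for all exponents below $D+n^3$. Coefficients of an output beyond the first $D$ are known to be zero. We apply iterative decoding: as long as some equation contains exactly one unrecovered unknown, we solve for it. This takes $O(nD)$ cell operations.

**Lemma 2.** *For large $n$, iterative decoding from $n$ outputs recovers all unknowns with probability at least $1-1/(2n)$.*

*Proof.* We first match the outputs to distinct sinks. By Hall's theorem, this is impossible only if, for some $j\ge4$, there are $j$ outputs whose sinks lie in a set of fewer than $j$ sinks. The probability of this event is at most
$$\sum_{j=4}^n\binom nj\binom{4n}j\Big(\frac j{4n}\Big)^{3j}\le\sum_{j=4}^n\Big(\frac j{2n}\Big)^j=O(n^{-4}).$$
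Assume that the matching exists. By (K2), the sources are joined to the matched sinks by vertex-disjoint paths.

Form a weighted bipartite graph. Its columns are the vertices $v$, and its rows are the polynomial relations (1) and (2). Row $i$ is joined to column $v$, with weight $d(i,v)$, if the relation contains the term $x^{d(i,v)}u_v$. In particular, the relation (1) for $v$ is joined to $v$ with weight zero.

This graph has a perfect matching. Match each vertex on one of the paths to the relation of its successor, where the successor of a matched sink is its output. Match every other vertex to its own relation.

A perfect matching is determined by the edges of nonzero weight that it uses. There are $O(n)$ such edges, and their delays are independent of the choice of sinks. By (K3), the perfect matching of minimum weight is unique except with probability $O(n^{-2})$. Assume that it is unique, and let $\mu(v)$ be the row matched to $v$.

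Suppose that decoding stops early. Let $J$ be the set of vertices having an unrecovered coefficient. For $v\in J$, let $e_v$ be the least exponent of such a coefficient. Fix $v\in J$ and put
$$e=\min\{d(\mu(v),v')+e_{v'}:\ v'\in J\text{ adjacent to }\mu(v)\}.$$
The unrecovered unknowns in the equation for $x^e$ in row $\mu(v)$ correspond exactly to the vertices $v'$ that attain this minimum. Since decoding has stopped, there are at least two of them. Hence some $\varphi(v)\in J\setminus\{v\}$ satisfies
$$d(\mu(v),\varphi(v))+e_{\varphi(v)}\le d(\mu(v),v)+e_v .\tag{3}$$
The map $\varphi:J\to J$ has a cycle. Along this cycle, match $\mu(v)$ to $\varphi(v)$ instead of $v$. The result is a different perfect matching. Summing (3) over the cycle shows that its weight is no larger, which contradicts uniqueness.

The total probability of the excluded events is $O(n^{-2})$, which is at most $1/(2n)$ for large $n$. ∎

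**Remark 1.** The last part of the proof is the standard link between unique optimal assignments and tropical nonsingularity [29]. The decoder does not need to compute the matching.

### 3.3 Reducing the Failure Probability

We call an input of the delay code a *message*. It has $nD_0$ cells, which we group into $t$ equal *pieces*. Let $k'$ be the largest odd integer not exceeding $n-(2c_1+1)t^2$. The local code encodes $k'$ packets as follows.

1. Pad the input with zeros to fill $n'=n-c_1t(t+1)$ messages $v_1,\dots,v_{n'}$. There is enough room, because
$$n'nD_0\ge nQ(1-2c_1/t)(1-1/t)\ge k'Q .$$
2. Compute the checksum $\sum_j\mathbf H_jv_j$, where the $\mathbf H_j$ are independent $c_1t^2\times t$ hash matrices acting on pieces. The checksum fills $c_1t$ messages. Repeat each of them $t+1$ times, so that there are $n$ messages in all.
3. Encode the $n$ messages with $n$ independent delay codes. An output packet consists of one output of each delay code, and so has $nD=Q$ cells.

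**Proposition 2.** *Precoding for the local code takes $O(nQ)$ cell operations, and each output packet takes $O(Q)$. Given $n$ output packets, with probability at least $1-2^{1-t}$ one can find a sequence of $O(nQ)$ cell operations that recovers the input. The preparation takes time $n^{O(1)}$.*

*Proof.* The encoding bounds follow from the construction.

Apply iterative decoding to each delay code. The failures are independent, so by Lemma 2 more than $t$ of them fail with probability at most
$$\binom n{t+1}(2n)^{-(t+1)}\le2^{-t}.$$
Otherwise, a copy of every checksum message is recovered, and at most $t$ of the messages $v_j$ are missing.

The set of missing messages is independent of the $\mathbf H_j$. Apply Lemma 1 with $d=f=t$ to the space of vectors supported on the missing messages. Except with probability $2^{-t}$, the checksum map is injective on this space.

The decoder subtracts the known messages from the checksum, which takes $O(nt)$ operations on pieces. It then applies a binary left inverse of size at most $t^2\times c_1t^2$, which takes $O(t^4)=O(nt)$ operations on pieces. A piece has at most $Q/t$ cells, so this amounts to $O(nQ)$ cell operations. The iterative schedules and the left inverse are found in time $n^{O(1)}$. ∎

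## 4 The Concatenated Scheme

The local code has an overhead of order $t^2$ packets, and the number of packets reaching a block fluctuates as well. In this section we add the inactive part, which puts every surplus equation to use. We describe the encoder and the decoder, and then bound the probability of decoding failure. Throughout Sections 4 and 5 we assume that
$$\tau\ge5\lambda,\qquad\lambda\ge\log k,\qquad Q\le k.\tag{4}$$

### 4.1 Scheme Description

Put $f=(2c_1+5)t^2$. Let $p$ be the least power of two with $p\ge c_1f$, and let
$$P=pQ=O(t^{20})=O(\tau^{100}).$$
Choose the number of blocks $g$ so that
$$n+t^2\le k/g\le n+2t^2,\qquad gk'\equiv k\pmod p .$$
This is possible because $k'$ is odd and, as $k\ge t^{18}$, the allowed interval for $g$ contains more than $p$ integers. Put $\kappa=(k-gk')/p$. Since $0<k-gk'\le gf$, we have $1\le\kappa<g$.

The input is divided into $g$ blocks $\mathbf u_1,\dots,\mathbf u_g$ of $k'$ packets each, and $p\kappa$ further packets. The latter contain $P\kappa$ cells. They are taken as the coefficients of a column $\mathbf Z(X)$ of $P$ polynomials of degree less than $\kappa$. These are the permanently inactive symbols.

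Fix distinct points $a_1,\dots,a_g\in\mathbb F$. Draw independent, uniformly random $P\times P$ matrices $\boldsymbol\Gamma_1,\dots,\boldsymbol\Gamma_g$ over $\mathbb F$. The precoder applies the local precode to every block, and computes
$$\mathbf z_b=\boldsymbol\Gamma_b\mathbf Z(a_b),\qquad b=1,\dots,g.\tag{5}$$

To generate an output packet, the encoder performs the following steps.

- Choose a block $b$ uniformly at random.
- Generate an output packet of the local code for $\mathbf u_b$.
- Draw a new $P\times Q$ hash matrix $\mathbf H$, and add $\mathbf H^T\mathbf z_b$ to the packet.

This takes $O(Q)$ cell operations, that is, time $O(L)$.

### 4.2 Decoding

Suppose that $k$ packets are received, of which $m_b$ belong to block $b$. The column $\mathbf y_b$ of their cells satisfies
$$\mathbf y_b=\mathbf A_b\mathbf u_b+\mathbf B_b\mathbf z_b .\tag{6}$$
Here $\mathbf A_b$ is the binary $m_bQ\times k'Q$ matrix of the local code, and $\mathbf B_b$ is the stack of the transposed hash matrices.

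Let $\mathbf R_b$ be a left inverse of $\mathbf A_b$, and put $\mathbf E_b=\mathbf I+\mathbf A_b\mathbf R_b$. Then $\mathbf E_b\mathbf A_b=\mathbf 0$, and $v\mathbf E_b=v$ whenever $v\mathbf A_b=0$. Thus the row space of $\mathbf E_b$ is the left kernel of $\mathbf A_b$, which has dimension
$$\sigma_b=(m_b-k')Q .$$
Select $\sigma_b$ independent rows of $\mathbf E_b$. Let $\mathbf s_b$ and $\mathbf U_b$ consist of the corresponding rows of $\mathbf E_b\mathbf y_b$ and $\mathbf E_b\mathbf B_b$. From (5) and (6) we obtain the *inactive system*
$$\mathbf U_b\boldsymbol\Gamma_b\,\mathbf Z(a_b)=\mathbf s_b,\qquad b=1,\dots,g.\tag{7}$$
It has $\sum_b\sigma_b=(k-gk')Q=\kappa P$ equations, which is exactly the number of unknown cells in $\mathbf Z$.

List the rows of the matrices $\mathbf U_b\boldsymbol\Gamma_b$, block after block, as $\rho_1,\dots,\rho_{\kappa P}$. Let $\alpha_\nu$ be the point $a_b$ of the block to which $\rho_\nu$ belongs.

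**Definition 3 (Regular system).** For $1\le j\le\kappa$, let $T_j$ map a column $\zeta$ of $P$ polynomials over $\mathbb F$ of degree less than $j$ to the vector $(\rho_\nu\zeta(\alpha_\nu))_{\nu\le jP}$. The system (7) is regular if $T_1,\dots,T_\kappa$ are all bijective.

A regular system has a unique solution, since $T_\kappa$ acts separately on each of the $\Lambda$ positions of a cell.

**Algorithm 1 (Decoding).**

1. Sort the packets by block. Declare a failure unless $n\le m_b\le n+3t^2$ for every $b$.
2. For each block, apply Proposition 2 to its first $n$ packets to obtain $\mathbf R_b$ as a sequence of cell operations. Declare a failure if this does not succeed.
3. Compute $\mathbf E_b\mathbf y_b$ by local decoding, re-encoding and addition of $\mathbf y_b$. Form the system (7).
4. Declare a failure if (7) is not regular. Otherwise solve it for $\mathbf Z$.
5. Compute the vectors $\mathbf z_b$, and recover $\mathbf u_b=\mathbf R_b(\mathbf y_b+\mathbf B_b\mathbf z_b)$.

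Whether a failure is declared depends only on the precode and the descriptions. When none is declared, the output is correct.

### 4.3 Probability of Decoding Failure

**Proposition 3.** *For large $k$, Algorithm 1 fails with probability at most $2^{-\lambda-1}$.*

*Proof.* We expose the independent sources of randomness one after another.

*Block sizes.* Each $m_b$ is binomial, with mean between $n+t^2$ and $n+2t^2$. By the Chernoff bound, it differs from its mean by more than $t^2$ with probability at most $2e^{-t/4}$. Assume that this happens for no block. Then step 1 succeeds, and $\sigma_b\le fQ\le P$ for every $b$.

*Local codes.* By Proposition 2, step 2 fails for a given block with probability at most $2^{1-t}$. Assume that it succeeds for all blocks.

*Hash matrices.* The left kernel of $\mathbf A_b$ has dimension at most $fQ$, and it is independent of $\mathbf B_b$. By Lemma 1 with $d=Q$ and $M=P$, the map $v\mapsto v\mathbf B_b$ is injective on this kernel except with probability $2^{-Q}$. Assume that this holds for all blocks. Then every $\mathbf U_b$ has full row rank, over $\mathbb F_2$ and hence over $\mathbb F$.

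*The matrices $\boldsymbol\Gamma_b$.* The product $\prod_{j\le\kappa}\det T_j$ is a polynomial in the entries of the $\boldsymbol\Gamma_b$, of degree at most $\kappa^2P$. We claim that it is not identically zero.

Since $\mathbf U_b$ has full row rank, $\mathbf U_b\boldsymbol\Gamma_b$ can be made equal to any $\sigma_b\times P$ matrix. Choose the $\boldsymbol\Gamma_b$ so that $\rho_\nu$ is the unit vector with index $\nu$ modulo $P$. Then $T_j$ evaluates each of the $P$ polynomials at $j$ points. These points are distinct, because a block contributes at most $P$ consecutive rows. Hence every $T_j$ is bijective, which proves the claim.

By the Schwartz–Zippel lemma and (4), the system fails to be regular with probability at most
$$\frac{\kappa^2P}{2^\tau}\le\frac{k^2Q}{2^\tau}\le\frac{k^3}{2^{5\lambda}}\le2^{-2\lambda}.$$

In total, the failure probability is at most
$$g\,\big(2e^{-t/4}+2^{1-t}+2^{-Q}\big)+2^{-2\lambda}.$$
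This is at most $2^{-\lambda-1}$, because $g\le2^\lambda$ and $t\ge(5\lambda)^5$. ∎

## 5 Solving the Inactive System

The system (7) has about $kQ/t$ unknowns, far too many for Gaussian elimination. In this section we show that it can be solved by one interpolation and one division by a matrix polynomial. Section 5.1 computes the divisor, and Section 5.2 bounds the work on the data.

### 5.1 A Matrix Polynomial Annihilating the Equations

**Lemma 3.** *In time $k\tau^{O(1)}$ one can decide whether (7) is regular. If it is, one can find in the same time a $P\times P$ matrix polynomial $\mathbf F(X)$, of degree $\kappa$ and with leading coefficient $\mathbf I$, such that*
$$\mathbf U_b\boldsymbol\Gamma_b\mathbf F(a_b)=\mathbf 0,\qquad b=1,\dots,g.$$

*Proof.* Divide the rows $\rho_\nu$ into $\kappa$ consecutive groups of $P$ rows. Starting from $\mathbf F_0=\mathbf I$, we construct matrix polynomials $\mathbf F_j$ of degree $j$, with leading coefficient $\mathbf I$, such that
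$$\rho_\nu\mathbf F_j(\alpha_\nu)=0\qquad\text{for all }\nu\le jP .\tag{8}$$

Given $\mathbf F_{j-1}$, let $\mathbf W_j$ be the $P\times P$ matrix with rows $\rho_\nu\mathbf F_{j-1}(\alpha_\nu)$, for $\nu$ in group $j$. Every column $\zeta$ of degree less than $j$ can be written uniquely as $\sum_{i\le j}\mathbf F_{i-1}\gamma_i$ with $\gamma_i\in\mathbb F^P$. By (8), in these coordinates $T_j$ is block triangular, with diagonal blocks $\mathbf W_1,\dots,\mathbf W_j$. Thus, if the earlier blocks are invertible, $T_j$ is bijective exactly when $\mathbf W_j$ is invertible.

If $\mathbf W_j$ is singular, we stop and report that the system is not regular. Otherwise let $\boldsymbol\Delta_j$ be the diagonal matrix of the points $\alpha_\nu$ of group $j$, and put
$$\boldsymbol\Theta_j=\mathbf W_j^{-1}\boldsymbol\Delta_j\mathbf W_j,\qquad\mathbf F_j=\mathbf F_{j-1}\,(X\mathbf I-\boldsymbol\Theta_j).$$
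The row of $\mathbf W_j$ with index $\nu$ is a left eigenvector of $\boldsymbol\Theta_j$ with eigenvalue $\alpha_\nu$. This gives (8) for group $j$. For the earlier groups, (8) is inherited from $\mathbf F_{j-1}$. We take $\mathbf F=\mathbf F_\kappa$.

The product is computed by divide and conquer. The recursive procedure receives the groups $j_1,\dots,j_2$, with each row already multiplied by $\mathbf F_{j_1-1}(\alpha_\nu)$. It returns the ordered product of the factors $X\mathbf I-\boldsymbol\Theta_j$ for $j_1\le j\le j_2$.

A single group takes $O(P^3)$ field operations. For several groups, the procedure first treats the first half. It evaluates the resulting product at the points of the second half and updates those rows. It then treats the second half and multiplies the two products.

By (K5), each level of the recursion takes $O(\kappa P^3\log^3k)$ field operations. There are $O(\log k)$ levels, so the total time is $k\tau^{O(1)}$. ∎

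### 5.2 Operations on the Data

Fix $s$ and $r$ from (K4) with $\eta=1/100$, and assume from now on that
$$\Lambda\ge(sP)^r.\tag{9}$$
The right-hand side is $\tau^{O(1)}$.

**Lemma 4.** *A known $P\times P$ matrix over $\mathbb F$ can be applied to a column of $P$ cells with $O(\tau P\Lambda)$ field operations, which are linear in the data.*

*Proof.* Let $P'=s^j$ be the least power of $s$ with $P'\ge P$. Apply the algorithm of (K4) recursively to multiply a $P'\times P'$ matrix by a $P'\times P'^{\,r}$ matrix. The number $C_j$ of field operations satisfies
$$C_j\le s^{r+1+\eta}C_{j-1}+O(s^{(r+1)j}),$$
so $C_j=O(P'^{\,r+1+\eta})$.

A column of $P$ cells is a $P\times\Lambda$ matrix. By (9), it splits into at most $2\Lambda/P'^{\,r}$ matrices of the above shape, after padding with zeros. The total is $O(P^{1+\eta}\Lambda)$, and $P^\eta=O(\tau)$. Since the algorithm is bilinear and one factor is known, all operations on the data are linear. ∎

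**Proposition 4.** *After a preparation of time $k\tau^{O(1)}$, a regular system (7) can be solved in time $O(kL)$. The same bound holds for computing all the vectors (5) from $\mathbf Z$.*

*Proof.* By regularity, $\mathbf U_b\boldsymbol\Gamma_b$ has a right inverse. Apply it to $\mathbf s_b$ to obtain a column $\mathbf v_b$ of $P$ cells with $\mathbf U_b\boldsymbol\Gamma_b\mathbf v_b=\mathbf s_b$. Interpolate, entry by entry, a column $\mathbf V(X)$ of degree less than $g$ with $\mathbf V(a_b)=\mathbf v_b$ for all $b$.

Since $\mathbf F$ has leading coefficient $\mathbf I$, we can divide:
$$\mathbf V=\mathbf F\mathbf Y+\mathbf Z',\qquad\deg\mathbf Y<g-\kappa,\qquad\deg\mathbf Z'<\kappa .$$
By Lemma 3, the remainder $\mathbf Z'$ satisfies (7). The solution is unique, so $\mathbf Z'=\mathbf Z$.

To carry out the division, reverse the coefficients of $\mathbf V$, $\mathbf F$ and $\mathbf Y$, with respect to the degrees $g-1$, $\kappa$ and $g-\kappa-1$. This gives
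$$\mathbf Y^{\rm rev}\equiv(\mathbf F^{\rm rev})^{-1}\mathbf V^{\rm rev}\pmod{X^{g-\kappa}} .$$
The truncated inverse exists because $\mathbf F^{\rm rev}(0)=\mathbf I$. It is found by Newton iteration during the preparation, with $O(gP^3\log^4k)$ field operations.

The division therefore requires two products of a known matrix polynomial with a column of data polynomials, all of degree at most $g$. We compute each product by evaluation and interpolation at $2g+1$ points of $\mathbb F$. The values of the known factor, like the right inverses above, are computed during the preparation.

Altogether the data undergoes $O(g)$ applications of Lemma 4, and $O(P\Lambda)$ scalar evaluations or interpolations of size $O(g)$. As $\log k\le\tau$, this amounts to
$$O\big(gP\Lambda(\tau+\log^3k)\big)=O(gP\Lambda\tau^3)$$
field operations, and hence to time $O(gP\Lambda\tau^5)$. Now $g\le k/t^3$ and $P=O(t^2Q)$, so $gP=O(kQ/\tau^5)$. The time is therefore $O(kQ\Lambda)$, which is $O(kL)$.

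Computing (5) takes $P\Lambda$ scalar evaluations at $g$ points and $g$ applications of Lemma 4, so the same estimate applies. ∎

## 6 Overall Complexity

### 6.1 Proof of Theorem 1

We first consider packets of length $L=\tau^{91}\Lambda$, where $\tau$ satisfies (4) and $\Lambda$ satisfies (9).

Precoding the $g$ blocks takes $O(gnQ)=O(kQ)$ cell operations, that is, time $O(kL)$. The vectors (5) are covered by Proposition 4. Each output packet takes time $O(L)$.

In Algorithm 1, steps 3 and 5 apply the local decoder, the local encoder and the matrix $\mathbf B_b$ a bounded number of times for each block. This again takes $O(kQ)$ cell operations. Step 4 and the computation of the $\mathbf z_b$ are covered by Lemma 3 and Proposition 4.

For each block, the preparation consists of finding $\mathbf R_b$, selecting the rows of $\mathbf E_b$, and forming $\mathbf U_b\boldsymbol\Gamma_b$. These tasks involve matrices of size $\tau^{O(1)}$, so they take time $\tau^{O(1)}$ per block. The field $\mathbb F$ and the graphs and matrices of (K1) and (K2) are also constructed in time $\tau^{O(1)}$.

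Precoding and decoding thus take time
$$O(kL)+k\tau^{O(1)},\tag{10}$$
and by Proposition 3 the failure probability is at most $2^{-\lambda-1}$.

For a general packet length, take $\tau_1=\lceil5\lambda\rceil$ and $\tau_2=\tau_1+1$. Both satisfy (4) for large $k$, because $\lambda\le k^{1/100}$. The integers $\tau_1^{91}$ and $\tau_2^{91}$ are coprime. Hence, if $c$ is large enough, every $L\ge\lambda^c$ can be written as
$$L=\tau_1^{91}\Lambda_1+\tau_2^{91}\Lambda_2 ,$$
where $\Lambda_1$ and $\Lambda_2$ satisfy their respective conditions (9).

Split each packet into two parts of these lengths, and encode the parts independently. The failure probability is at most $2^{-\lambda}$. After enlarging $c$ if necessary, the term $k\tau^{O(1)}$ in (10) is at most $kL$. This proves (a), (b) and (c). ∎

### 6.2 Discussion

**Remark 2 (Systematic codes).** The construction of [10], described also in [11], makes the code systematic. The transmitter runs the decoder with the first $k$ descriptions, treating the file as the received data, and then encodes the result. The first $k$ output packets now equal the file. A receiver decodes and then re-encodes these $k$ packets. The time bounds are unchanged, and the failure probability is at most $2^{1-\lambda}$.

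**Remark 3 (ML decoding).** Algorithm 1 may declare a failure although the $k$ received packets determine the input. In that case one can fall back on Gaussian elimination over $\mathbb F$, which takes time $k^{O(1)}L$. If $\lambda$ is at least a suitable constant times $\log k$, the result is an exact ML decoder for $k$ packets with expected running time $O(kL)$.

**Remark 4 (Multicasting).** By the union bound, $N$ receivers with arbitrary loss patterns all decode from their first $k$ packets with probability at least $1-N2^{-\lambda}$. As everywhere in this paper, the losses must not depend on the randomness of the code.

## 7 Conclusion

We have constructed fountain codes with zero receiver overhead, constant encoding cost and linear decoding time, for packets whose length is polylogarithmic in the number of input packets. The inactive symbols enter each block through a single polynomial evaluation. The decoder can therefore handle a very large number of them with a nearly linear amount of work on the decoding matrix.

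The result is asymptotic. The exponent $c$ and the threshold $k_0$ are very large, and the scheme is not proposed as a replacement for standardized Raptor codes. Two questions remain open here. The first is whether the packet length can be lowered to $O(\lambda)$ bits, which would match Proposition 1. The second is whether constant overhead and nearly linear decoding time can be achieved together for packets of a single bit.

## Appendix A: Omitted Proofs

### A.1 Proof of Proposition 1

Put $q=2^\ell$. Decoding at zero overhead requires the map from the input to the $k$ received packets to be a bijection.

Condition on the precode and on $k-2$ of the descriptions. Failure is certain unless every value of the corresponding $k-2$ packets is taken by exactly $q^2$ inputs. In that case, fix one such set $\Omega$ of $q^2$ inputs. Each further description defines a function on $\Omega$ with values in a set of size $q$. Call two such functions *orthogonal* if together they are injective on $\Omega$. Decoding requires the last two functions to be orthogonal.

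There are no $q+2$ pairwise orthogonal functions. Indeed, each of them would be uniformly distributed on $\Omega$, and the real functions of it with mean zero would form a space of dimension $q-1$. These spaces would be mutually orthogonal. This would give $(q+2)(q-1)\le q^2-1$, which is false.

Now draw $q+2$ independent descriptions. Some pair of them is not orthogonal, so by symmetry a given pair fails with probability at least
$$\binom{q+2}2^{-1}\ge\frac1{2q^2}=2^{-2\ell-1}.\qquad∎$$

### A.2 Proof of Lemma 1

Let $p_u$ be the probability that $u$ independent uniform unit vectors of $\mathbb F_2^M$ sum to zero. If $2h$ such vectors sum to zero, they can be split into equal pairs. Hence
$$p_{2h}\le(2h/M)^h .$$
By Fourier inversion, $p_u=\mathbb E[\beta^u]$, where $\beta$ is the average of $M$ independent uniform signs. Since $|\beta|\le1$, we have $p_u\le p_{2h}$ whenever $u\ge2h$.

Fix $v\in\mathcal V$ with exactly $j\ge1$ nonzero components, and put $j'=\min(j,f)$. By (K1), $\sum_i\mathbf H_iv_i$ is a sum of at least $\delta_0jd$ independent uniform unit vectors. Take $h=\lfloor\delta_0j'd/2\rfloor$. For large $d$ we have $h\ge\delta_0j'd/4$, and also $2h/M\le1/c_1$. The sum therefore vanishes with probability at most
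$$c_1^{-h}\le2^{-4j'd}.$$

For each $j<f$ there are at most $(m2^d)^j\le2^{2jd}$ such vectors $v$. The number of vectors with $j\ge f$ is at most $|\mathcal V|\le2^{fd}$. By the union bound, injectivity fails with probability at most
$$\sum_{j\ge1}2^{-2jd}+2^{-3fd}\le2^{-d}.\qquad∎$$
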